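\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\grad}{grad}

\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[Contact homology in the subcritical case]{A short computation of cylindrical contact homology in the subcritical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M-L Yau's formula for the cylindrical contact homology of the boundary of a subcritical Stein domain. The domain is split and its disc factor is made thin. Stokes' theorem and Wirtinger's inequality then identify the contact complex, in any given range of degrees, with a sum of Morse complexes.
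\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold of dimension $2n-1$. A hyperplane field $\xi=\ker\alpha$ on $M$ is a \emph{contact structure} if $d\alpha$ is nondegenerate on $\xi$. The \emph{Reeb vector field} $R$ of the \emph{contact form} $\alpha$ is given by $\alpha(R)=1$ and $\iota_Rd\alpha=0$. \emph{Cylindrical contact homology} $HC(M,\xi)$, a part of Symplectic Field Theory \cite{EGH}, is the homology of a complex over $\Q$ generated by contractible closed orbits of $R$. Its differential counts holomorphic cylinders in $\R\times M$.

A Stein domain of complex dimension $n$ is \emph{subcritical} if it is a sublevel set of an exhausting strictly plurisubharmonic Morse function without critical points of index $n$. The complex tangencies of its boundary form a contact structure. The subject of this paper is the following theorem of Yau \cite{Y}.

\begin{main}
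Let $(M,\xi)$ be the contact boundary of a subcritical Stein domain $V$ of complex dimension $n\geq2$, and suppose that $c_1(\xi)|_{\pi_2(M)}=0$. Then for all $i$
\[
HC_i(M,\xi)\cong\bigoplus_{m\geq0}H_{2(n+m-1)-i}(V;\Q).
\]
\end{main}

Yau's proof estimates the index of a Reeb orbit handle by handle, and then compares $M$ with a contact manifold of dimension $2n+1$. There the cylinders are shown to be circle-invariant by a limit of branched covers, combined with a surjectivity theorem from Floer theory. The case $n=2$ is treated separately. A second proof is due to Bourgeois and Oancea \cite{BO2}; see also the survey \cite{B2}. It is a quick deduction from two substantial theorems. One is the vanishing of the symplectic homology of $V$ \cite{C2}. The other is the isomorphism of linearized contact homology with positive $S^1$--equivariant symplectic homology, proved in \cite{BO1,BO2} under transversality hypotheses.

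The proof given here takes place on $M$ itself, treats all $n\geq 2$ together, and uses no Hamiltonian Floer homology. Apart from the foundations of contact homology, its one substantial input is Cieliebak's splitting of $V$ as a domain in $P\times\C$ \cite{C1}, which involves no holomorphic curves. We give the disc factor a small area $\eps$. Away from $\{z=0\}$ the boundary is then the quotient of one fixed contact manifold by a translation of length $\eps$. A single application of Stokes' theorem keeps the relevant cylinders in a region where the geometry does not depend on $\eps$. They have small energy, hence small gradient. One Wirtinger estimate then shows both that they are circle-invariant and that they are regular.

Several of the ideas are borrowed. The correspondence of orbits and cylinders with critical points and gradient lines, and the use of action and winding numbers to compare multiplicities, are Yau's. The closest account is that of He \cite[Section 3]{He}, who outlines Yau's computation in the thin split model and refers to \cite{Y} for the proofs. Thin products also appear in Zhou's work \cite{Z}, and lifts of gradient lines to holomorphic cylinders in \cite{B1,S}. Lemma \ref{stokes} is a variant of the integrated maximum principle of \cite{AS}. Lemma \ref{wirt} adapts the classical argument that Floer cylinders of a small autonomous Hamiltonian do not depend on time \cite{SZ,HS}. The direct limit in Section \ref{compute} follows the pattern of asymptotic dynamical convexity \cite{L,Ch}.

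The paper is arranged as follows. Section \ref{CCH} recalls the invariant. Section \ref{split} sets up the contact forms, and Section \ref{dyn} finds their orbits of low degree. The cylinders are counted in Section \ref{cyl}. Section \ref{compute} deduces the Main Theorem. This is immediate when $c_1(\xi)=0$, which is the standing assumption in the body of \cite{Y}, and takes a short limit argument in general.

\section{Cylindrical contact homology}\label{CCH}

Let $(M,\xi)$ and $V$ be as in the Main Theorem, and let $\alpha$ be a nondegenerate contact form for $\xi$. A contractible Reeb orbit $\gamma$ has \emph{action} $\cA(\gamma)=\int_\gamma\alpha$ and \emph{degree} $\overline\gamma=\mu(\gamma)+n-3$. Here $\mu$ is the Conley--Zehnder index in a trivialization of $\xi$ over a spanning disc. An orbit is \emph{good} if its index has the same parity as that of the underlying simple orbit. Let $C_*(\alpha)$ be the graded $\Q$--vector space spanned by the good contractible orbits.

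We write $a$ for the first coordinate of $\R\times M$. A $d\alpha$--compatible complex structure $J$ on $\xi$ is extended to $\R\times M$ by $J\partial_a=R$. On a $J$--holomorphic curve $u$ we have $u^*d\alpha\geq0$. So the action at the positive end is at least the total action at the negative ends, and for a cylinder equality holds only if the cylinder is trivial. The cylindrical differential is
\begin{equation}\label{diff}
\partial\gamma=m(\gamma)\sum_{\overline\sigma=\overline\gamma-1}\ \sum_{u}\frac{\pm1}{m(u)}\,\sigma .
\end{equation}
The inner sum is over holomorphic cylinders with positive end $\gamma$ and negative end $\sigma$, up to reparametrization and translation in $a$, and $m(\cdot)$ denotes covering multiplicity. The signs come from coherent orientations \cite{FH,BM}.

In general the counts must be taken virtually, and we use Pardon's construction. Let $\fA(\alpha)$ be the free graded-commutative algebra on $C_*(\alpha)$, that is, the contact algebra modulo the ideal generated by the noncontractible orbits.

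\begin{theo}[{\cite[Theorem 1.1 and Sections 1.7, 1.8]{P}}]\label{found}
Virtual counts of rational curves with one positive end define a differential on $\fA(\alpha)$ which does not increase action. Its linear part is \eqref{diff}, up to rescaling the generators. Moreover:
\begin{enumerate}
\item If a compactified moduli space of dimension zero is regular, its virtual count is its ordinary count.
\item For any two nondegenerate forms there is a dg algebra map $\fA(\alpha)\to\fA(\beta)$ inducing a canonical isomorphism on homology. We denote this homology by $CH(M,\xi)$.
\item Let $CH^{<L}(\alpha)$ be the homology of the span of the monomials of total action less than $L$. There are functorial maps $CH^{<L}(\alpha)\to CH^{<L'}(\alpha')$ whenever $\alpha/L\geq\alpha'/L'$, induced by inclusion if $\alpha=\alpha'$. Their direct limit is $CH(M,\xi)$.
\end{enumerate}
\end{theo}

In the same construction, counting planes in the completion of $V$ gives a dg algebra map $e_V\colon\fA(\alpha)\to\Q$. It is defined on our quotient and respects degrees because $V$ is obtained from $M$ by attaching cells of dimension at least $3$, so that $\pi_1(M)=\pi_1(V)$ and $\pi_2(M)\to\pi_2(V)$ is onto. Put
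\[
HC(\alpha):=H\big(\ker e_V/(\ker e_V)^2\big).
\]
If $C_0(\alpha)=0$, then $e_V$ kills every generator, and $HC(\alpha)$ is the homology of the cylindrical complex $(C_*(\alpha),\partial)$. This covers all the forms used in \cite{Y} to define $HC(M,\xi)$, including those for $n=2$. We shall prove the formula of the Main Theorem for $HC(\beta)$, where $\beta$ is \emph{any} nondegenerate form. When $c_1(\xi)=0$ the proof also produces forms all of whose contractible orbits have degree at least $n-1$.

Invariance rests on a standard algebraic fact. A dg algebra is \emph{Sullivan} if it is free graded-commutative on a well-ordered set of generators, and the differential of each generator involves only earlier ones. The algebra $\fA(\alpha)$, ordered by action, is an example. A quasi-isomorphism of augmented Sullivan algebras over $\Q$ induces an isomorphism on the homology of $\ker/\ker^2$, where $\ker$ is the augmentation ideal (see \cite{Hi}, or \cite[Section 2]{Ch} for a direct proof). An algebra with generators of positive degree has at most one augmentation, so we have the following.

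\begin{lem}\label{compare}
Let $\fB$ be a Sullivan algebra with generators of positive degree, and let $\fB\to\fA(\beta)$ be a quasi-isomorphism of dg algebras. Then $HC(\beta)$ is isomorphic to the homology of the linear part of the differential of $\fB$.
\end{lem}

\section{Splitting of $(M,\xi)$}\label{split}

A \emph{Weinstein domain} $(P,\lambda,H)$ is a compact manifold with a symplectic form $d\lambda$ and a Morse function $H$ having $\partial P$ as its regular maximal level, such that the Liouville field $Y$, defined by $\iota_Yd\lambda=\lambda$, is gradient-like for $H$. The critical points of $H$ have index at most $\frac12\dim P$. We write $\widehat P$ for the completion.

\begin{theo}[{Cieliebak \cite{C1}, \cite[Theorem 14.16]{CE}}]
A subcritical Stein domain of real dimension $2n$ is deformation equivalent to a sublevel set of $H+|z|^2$ in $\widehat P\times\C$, containing all the critical points, for some Weinstein domain $(P,\lambda,H)$ of dimension $2n-2$.
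\end{theo}

Here $W:=\widehat P\times\C$ carries the Liouville form $\lambda+\frac12r^2d\varphi$, where $z=re^{i\varphi}$, and the Liouville field $Y'=Y+\frac12r\partial_r$. Apply the theorem to $V$. Then $P$ is homotopy equivalent to $V$. By Gray's theorem, deformations do not change the contact boundary.

After a Weinstein homotopy we may assume that $H$ is self-indexing \cite[Chapters 10 and 12]{CE}. Composing $H$ with an increasing function and adjusting it along the flow of $Y$ near the boundary, we arrange that $\partial P=\{H=1\}$ and
\begin{equation}\label{H}
H(p)=1-3^{-\ind p}\ \text{ at critical points},\qquad dH(Y)=H\ \text{ on }\{H\geq h_0\},
\end{equation}
where $h_0<1$ is larger than all critical values. Put $f=1-H$, and for $\eps>0$ let
\[
K_\eps=H+\frac{\pi|z|^2}{\eps},\qquad M_\eps=\{K_\eps=1\}\subset W .
\]
On $M_\eps$ we have $dK_\eps(Y')=\kappa$, where $\kappa:=dH(Y)+f$ is a positive function on $P$ independent of $\eps$. So the Liouville form restricts to a contact form $\alpha_\eps$ on $M_\eps$. The flow of $Y'$ identifies every $M_\eps$ with $(M,\xi)$. As forms on $M$, the $\alpha_\eps$ are continuous and nondecreasing in $\eps$.

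Define Hamiltonian vector fields by $\iota_{X_K}\omega=-dK$. The Reeb field of $\alpha_\eps$ is $X_{K_\eps}/\kappa$. The flow of $X_{K_\eps}$ is the product of the flow of $X_H$ with the rotation of $\C$ of period $\eps$.

Let $P^\circ$ be the interior of $P$ and put $\theta=\eps\varphi/2\pi$. Then
\begin{equation}\label{model}
M_\eps\setminus\{z=0\}=P^\circ\times\R/\eps\Z,\qquad \alpha_\eps=\lambda+f\,d\theta .
\end{equation}
The parameter $\eps$ appears here only as the period of $\theta$.

Finally, $TW|_{M_\eps}=\xi\oplus\langle Y',R\rangle$, and the second summand is trivial. Restricting to $P^\circ\times\{0\}$ shows that $c_1(TP)$ vanishes on $\pi_2(P)$, and that $c_1(TP)=0$ if $c_1(\xi)=0$.

\section{Reeb dynamics on $M_\eps$}\label{dyn}

The circle over a critical point $p$ of $H$ is a Reeb orbit $\gamma_p$ of $\alpha_\eps$. It bounds the disc lying over an arc from $p$ to $\partial P$. By \eqref{H} and \eqref{model} its $m$--fold cover has action
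\begin{equation}\label{action}
\cA(\gamma_p^m)=m\eps\,3^{-\ind p}.
\end{equation}
From now on $\ell\in(0,1)$ is a small constant. It will be decreased finitely many times, but \emph{it never depends on $\eps$}.

\begin{lem}\label{short}
If $\ell$ is small, every Reeb orbit of $\alpha_\eps$ of action at most $\ell$ is one of the $\gamma_p^m$. It is nondegenerate and good, and
\begin{equation}\label{degree}
\overline{\gamma_p^m}=2n-4+2m-\ind p\ \geq\ n-3+2m .
\end{equation}
\end{lem}

\begin{proof}
The orbit projects to a closed trajectory of $X_H$ of period $T\leq\ell/\min\kappa$. The periods of the nonconstant closed trajectories of a smooth vector field on a compact manifold have a positive lower bound \cite{Yo}. So for small $\ell$ the projection is a critical point $p$, the orbit is $\gamma_p^m$, and $T=m\eps$.

Along the orbit $\xi=T_pP$, and the linearized flow on $\xi$ is that of $X_H$ at $p$ for the short time $T$. It is nondegenerate. In a constant frame its index is half the signature of the Hessian of $H$, namely $n-1-\ind p$. The constant frame of $TW=T_pP\oplus\C$ extends over the spanning disc above, while $Y'$ turns $m$ times in the factor $\C$. Hence a frame of $\xi$ that extends over the disc turns $-m$ times relative to the constant one, and $\mu(\gamma_p^m)=n-1-\ind p+2m$. The parity does not depend on $m$, so the orbit is good. The inequality holds because $\ind p\leq n-1$.
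\end{proof}

The longer orbits of $\alpha_\eps$ may be degenerate, so we estimate their degrees after a perturbation.

\begin{lem}\label{long}
Let $N$ and $L$ be given, where $L=\infty$ is allowed if $c_1(\xi)=0$. For all small $\eps$, and all nondegenerate $\alpha$ sufficiently $C^\infty$--close to $\alpha_\eps$, every contractible orbit $\gamma$ of $\alpha$ with $\ell\leq\cA(\gamma)<L$ has $\overline\gamma>N$.
\end{lem}

\begin{proof}
The form $\alpha$ is induced on a hypersurface $\{K=1\}\subset W$ with $K$ close to $K_\eps$. Let $\phi^t$ be the flow of $X_K$ and let $T$ be the period of $\gamma$ under this flow. We may assume that $\cA(\gamma)/T$ lies between $\frac12\min\kappa$ and $2\max\kappa$.

Give $W$ a compatible almost complex structure of product type. Fix a unitary connection on $(\det_\C TW)^{\otimes2}$ pulled back from $\widehat P$, and take it flat if $c_1(\xi)=0$. A Lagrangian subspace $\Lambda$ of a tangent space determines a unit vector $\det^2\Lambda$ in this line bundle. Let $\rho_K(\Lambda)$ be the rate, in turns per unit time, at which $\det^2(d\phi^t\Lambda)$ rotates against the connection at $t=0$. This rate is linear in $K$ and depends only on the $2$--jet of $K$. For $\pi|z|^2/\eps$ it equals $2/\eps$, and for $H$ it is bounded near $P$. So $\rho_K\geq1/\eps$ along $\{K=1\}$ if $\eps$ is small and $K$ is close to $K_\eps$.

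At a point of $\gamma$ take $\Lambda=\R X_K\oplus\Lambda'$ with $\Lambda'\subset\xi$ Lagrangian. Then $d\phi^t\Lambda=\R X_K\oplus\Lambda'_t$, where $\Lambda'_t$ moves by the linearized Reeb flow. Thus, in trivializations over a spanning disc $\Delta$, the paths $d\phi^t\Lambda$ and $\Lambda'_t$ have the same Maslov index relative to their initial points. Up to errors bounded in terms of $n$, the first index is the total rotation of $\det^2$ and the second is $\mu(\gamma)$ \cite{RS}. Therefore
\[
\overline\gamma\ \geq\ \frac T\eps-\Big|\int_\Delta\Omega\,\Big|-C_n,
\]
where $\Omega$ is the Chern form of the connection.

If $c_1(\xi)=0$ then $\Omega=0$. In general $\Omega$ comes from $\widehat P$ and integrates to zero on spheres, so $\int_\Delta\Omega$ depends only on the projection of $\gamma$ to $\widehat P$. This is a contractible loop near $P$ whose length is bounded in terms of $L$. By the Arzel\`a--Ascoli theorem, each such loop is joined to one of finitely many by a thin annulus of bounded area. Hence $|\int_\Delta\Omega|$ is bounded independently of $\eps$. Since $T\geq\ell/(2\max\kappa)$, the lemma follows.
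\end{proof}

\section{Counting cylinders}\label{cyl}

In this section $\alpha=\lambda+f\,d\theta$. We first choose $J$ on $P^\circ\times\R$, where $\eps$ plays no role. Put $Z=\partial_\theta$, so that $\alpha(Z)=f$ and $\iota_Zd\alpha=dH$. Projection identifies $\xi$ with $TP^\circ$, and $d\alpha|_\xi$ with $f\,d(\lambda/f)$. A compatible $J$ that is independent of $\theta$ thus gives a metric $d\alpha(\cdot,J\cdot)$ on $P^\circ$. Regard the gradient of $H$ as a section of $\xi$. Since $Z-fR\in\xi$ and $\iota_{Z-fR}\,d\alpha=dH$, we have $\grad H=J(Z-fR)$, that is,
\begin{equation}\label{JZ}
JZ=\grad H-f\,\partial_a .
\end{equation}

The field $Y$ lies in $\xi$, and $d\alpha(Z-fR,Y)=dH(Y)>0$ on $\{H\geq h_0\}$. So we may choose $J$ with $\grad H=Y$ on this set. There $-dH\circ J=\iota_Yd\alpha=\lambda-H\,d\theta$ by \eqref{H}, which we write as
\begin{equation}\label{collar}
d\theta=\alpha+dH\circ J\qquad\text{on }\{H\geq h_0\}.
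\end{equation}
After a generic change of $J$ over $\{H<h_0\}$, the gradient flow of $H$ is Morse--Smale \cite[Theorem 8.1]{SZ}. Fix $h\in(h_0,1)$. On $M_\eps$ we use this $J$ over $\{H\leq h\}$, and any compatible extension elsewhere.

Our goal is the following.

\begin{prop}\label{count}
Let $\ell$ be small and $m\eps\leq\ell$. Every genus zero holomorphic building with the single positive end $\gamma_p^m$ and a single negative end of degree $\overline{\gamma_p^m}-1$ is an unbroken regular cylinder. The count \eqref{diff} is
\[
\partial\gamma_p^m=\sum_{\ind q=\ind p+1}n(q,p)\,\gamma_q^m,
\]
where $n(q,p)$ is the signed number of negative gradient lines of $H$ from $q$ to $p$, for a suitable orientation of the unstable manifolds.
\end{prop}

We begin by comparing multiplicities.

\begin{lem}\label{stokes}
Let $u\colon(\Sigma,j)\to\R\times M_\eps$ be a connected holomorphic curve with positive end $\gamma_p^m$ and negative ends $\gamma_{q_1}^{m_1},\dots,\gamma_{q_k}^{m_k}$. Then $m\geq m_1+\dots+m_k$. If equality holds, then $H\circ u<h$.
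\end{lem}

\begin{proof}
Let $c\in(h_0,h)$ be a regular value of $H\circ u$. The set $\Sigma_c=\{H\circ u\geq c\}$ is compact, and $u^*d\theta$ is a closed form on the closure of its complement. Stokes' theorem and \eqref{collar} give
\[
\eps\Big(m-\sum m_i\Big)=\int_{\partial\Sigma_c}u^*d\theta=\int_{\Sigma_c}u^*d\alpha_\eps+\int_{\partial\Sigma_c}d(H\circ u)\circ j .
\]
The first term on the right is nonnegative. The second is positive unless $\Sigma_c$ is empty, because $j$ turns the positive tangent of $\partial\Sigma_c$ into $\Sigma_c$, where $H\circ u$ is larger.
\end{proof}

\begin{lem}\label{unbroken}
A building as in Proposition \ref{count} is a single cylinder contained in $\{H<h\}$. Its negative end is $\gamma_q^m$ with $\ind q=\ind p+1$.
\end{lem}

\begin{proof}
Each component has exactly one positive end, and all orbits that occur have action at most $\ell$. So Lemmas \ref{short} and \ref{stokes} apply to every component. The negative end of the building is therefore $\gamma_q^{m-d}$ for some $q$ and some $0\leq d<m$. By \eqref{degree}, $\ind q=\ind p+1-2d$. If $d\geq1$, then \eqref{action} gives
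\[
\frac{\cA(\gamma_q^{m-d})}{\cA(\gamma_p^m)}=\frac{m-d}{m}\,3^{2d-1}\geq\frac{3^{2d-1}}{d+1}>1,
\]
which is impossible. So $d=0$. By Lemma \ref{stokes}, the components leading from the positive end to the negative end have no further ends and lie in $\{H<h\}$. The building is thus a chain of cylinders between orbits of multiplicity $m$. Each nontrivial one lowers the action, and so raises the Morse index. Hence there is only one.
\end{proof}

Let $u\colon\R\times\R/\Z\to\R\times M_\eps$ be such a cylinder, with coordinates $(s,t)$. At both ends it converges exponentially, with all derivatives, to trivial cylinders \cite{B1}. In particular $\eta:=\sup|du|$ is finite. On the universal cover, $u$ lifts to
\[
Q=\R\times\{H\leq h\}\times\R,
\]
and $\theta$ increases by $m\eps$ when $t$ increases by $1$. We give $Q$ the metric $da^2+\alpha^2+d\alpha(\cdot,J\cdot)$. We also fix a connection $\nabla$, the sum of the trivial connection on $\langle\partial_a,R\rangle$ and a unitary connection on $\xi$ pulled back from $P^\circ$. These structures are invariant under translations in $a$ and $\theta$, and the quotient of $Q$ by the translations is compact. The constants $C$ below depend only on these data, and so not on $\eps$, $\ell$ or $u$.

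\begin{lem}\label{gradient}
If $\ell$ is small, then $\eta^2\leq C\ell$.
\end{lem}

\begin{proof}
We use the mean value inequality \cite[Lemma 4.3.1]{MS}. It says that for a compact subset of an almost complex manifold there are $\hbar,C>0$ such that every holomorphic map $v$ from a disc $B$ of radius $r$ into that subset, with $\int_B|dv|^2<\hbar$, satisfies $|dv|^2\leq Cr^{-2}\int_B|dv|^2$ at the centre.

Let $B$ be an open disc of radius $r=\min(1/2,1/\eta)$ in the cylinder. Translate so that $a=\theta=0$ at its centre. Then $u(B)$ lifts to a fixed compact subset of $Q$, and $|a|\leq1$ on $B$. For a regular value $b\in[1,2]$ of $a\circ u$, Stokes' theorem gives
\[
\int_B|du|^2\leq C\int_{\{a\leq b\}}u^*d(e^a\alpha)=Ce^b\int_{\{a=b\}}u^*\alpha\leq Ce^2\cA(\gamma_p^m)\leq Ce^2\ell .
\]
For small $\ell$ the mean value inequality applies. As the centre of $B$ is arbitrary, $\eta^2\leq C\ell\max(4,\eta^2)$. Once $C\ell<1$, this forces $\eta^2\leq4C\ell$.
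\end{proof}

Embed $P$ in some $\R^k$, so that $Q\subset\R^{k+2}$ and $Z$ is a constant vector. A vector field $\zeta$ along $u$ is then a map $\R\times\R/\Z\to\R^{k+2}$. Let $D_u$ be the linearization of the equation $u_s+Ju_t=0$.

\begin{lem}\label{wirt}
Let $\ell$ be small. Suppose that $D_u\zeta=0$, that $\zeta$ and its derivatives decay exponentially at both ends, and that $\int_0^1\zeta(s,t)\,dt=0$ for all $s$. Then $\zeta=0$.
\end{lem}

\begin{proof}
Write $\|\cdot\|$ for the $L^2$--norm on the cylinder. Since $\nabla J=0$, the expression $D_u\zeta$ differs from $\nabla_s\zeta+J\nabla_t\zeta$ only by torsion terms, which are bounded by $C\eta|\zeta|$. Integration by parts gives
\[
\|\nabla_s\zeta\|^2+\|\nabla_t\zeta\|^2=\|\nabla_s\zeta+J\nabla_t\zeta\|^2+\int\big\langle\zeta,JF(u_s,u_t)\zeta\big\rangle\leq C\eta^2\|\zeta\|^2,
\]
where $F$ is the curvature of $\nabla$. The Euclidean norm is uniformly equivalent to ours, and $|\partial_t\zeta-\nabla_t\zeta|\leq C\eta|\zeta|$. Wirtinger's inequality on each circle now yields
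\[
\|\zeta\|\leq C\|\partial_t\zeta\|\leq C\eta\|\zeta\| .
\]
By Lemma \ref{gradient}, $C\eta<1$ for small $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
By Lemma \ref{unbroken} we need only consider cylinders $u$ as above.

\smallskip\noindent\emph{Invariance.}
Translations in $t$ and in $\theta$ preserve the equation, so $\zeta=u_t-m\eps Z$ satisfies $D_u\zeta=0$. It has mean zero on every circle. It decays exponentially, because the same expression vanishes on the limiting trivial cylinders. Lemma \ref{wirt} and \eqref{JZ} give
\begin{equation}\label{ode}
u_t=m\eps Z,\qquad u_s=m\eps\,(f\partial_a-\grad H).
\end{equation}
Thus $u$ projects to a negative gradient line $x$ from $q$ to $p$. Conversely, such a line converges exponentially at both ends, so it lifts by \eqref{ode} to a holomorphic cylinder with ends $\gamma_p^m$ and $\gamma_q^m$. The lift is unique up to translations in $s$, $t$ and $a$. Its covering multiplicity is $m$. Hence each gradient line contributes $\pm\gamma_q^m$ to \eqref{diff}.

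\smallskip\noindent\emph{Regularity.}
The operator $D_u$ acts on fields that converge exponentially at each end to a constant combination of $\partial_a$ and $Z$. Its index is $3$: the difference of the degrees, plus $2$ for the translations of the domain. By \eqref{ode} its coefficients do not depend on $t$. So if $\zeta\in\ker D_u$, then Lemma \ref{wirt} applies to $\partial_t\zeta$, and $\zeta$ depends only on $s$. It therefore solves the linearization of the second equation in \eqref{ode}. By the Morse--Smale condition its projection to $TP$ is a constant multiple of $\dot x$. If that projection vanishes, $\zeta$ is a constant combination of $\partial_a$ and $Z$. So $\ker D_u=\langle u_s,\partial_a,Z\rangle$ has dimension $3$, and $D_u$ is onto.

\smallskip\noindent\emph{Signs.}
Fix $m$ and a unitary basis of $\xi$ over each critical point. As $U(n-1)$ is connected, the bases at $q$ and $p$ extend to a unitary frame along $x$, which we let turn slowly with respect to $\nabla$. Adjoin $\partial_a$ to this frame. Then $D_u=\partial_s+i\partial_t+S(s)$, with $|S|\leq1$ if $\ell$ is small.

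For arbitrary critical points $q,p$, let $\mathcal O(q,p)$ be the convex set of all operators of this form with $|S|\leq1$ and with the asymptotics of $\gamma_q^m$ and $\gamma_p^m$. Since $1<2\pi$, they are invertible on functions of mean zero in $t$. Their determinant lines are therefore those of the ordinary differential operators $\partial_s+S$, compatibly with homotopy and gluing.

These lines carry two systems of orientations compatible with gluing. One is that of contact homology. The other is that of Morse theory, given by orientations of the unstable manifolds and the complex orientation of $\langle\partial_a,R\rangle$. On $\mathcal O(q,p)$ the two differ by a constant sign $\sigma(q,p)$, and $\sigma(q',q)\sigma(q,p)=\sigma(q',p)$. Hence $\sigma(q,p)=\sigma(q,p_0)\sigma(p,p_0)$ for any fixed $p_0$, and the systems agree after some unstable manifolds are reoriented.

For $D_u$, the operator $\partial_s+S$ is $\partial_s$ on $\langle\partial_a,Z\rangle$ and is the linearized gradient equation on the quotient $TP$. So the basis $(u_s,\partial_a,Z)$ of its kernel is positive exactly when $x$ counts positively. This basis also generates the translations by which we divide in \eqref{diff}. Thus $u$ and $x$ have the same sign. (Other conventions multiply $\partial$ by a sign depending only on the degree, which does not affect homology.)
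\end{proof}

\section{Computing $HC(M,\xi)$}\label{compute}

Fix $\ell$ so that all of the above holds. Let $E_*$ be the complex spanned by all the $\gamma_p^m$, $m\geq1$, with the grading \eqref{degree}, in which the span of the $\gamma_p^m$ for each fixed $m$ is the Morse cochain complex of $H$. Since $P\simeq V$,
\begin{equation}\label{answer}
H_i(E)=\bigoplus_{m\geq1}H^{2n-4+2m-i}(P;\Q)\cong\bigoplus_{m\geq0}H_{2(n+m-1)-i}(V;\Q).
\end{equation}

\begin{prop}\label{complex}
Let $N\geq n$ and $L\geq1$, where $L=\infty$ is allowed if $c_1(\xi)=0$. For all small $\eps$, and all nondegenerate $\alpha$ sufficiently close to $\alpha_\eps$, the contractible orbits of $\alpha$ of action less than $L$ have degree at least $n-1$. Those of degree at most $N$ have action less than $\ell$, and with the differential \eqref{diff} they span a complex isomorphic to $E_{\leq N}$.
\end{prop}

\begin{proof}
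Take $\eps<\ell/N$ so small that Lemma \ref{long} applies. A generator of $E_{\leq N}$ has $m\leq N$, hence $m\eps<\ell$. The finitely many orbits in Lemma \ref{short} are nondegenerate, so they persist for $\alpha$ near $\alpha_\eps$. By the Arzel\`a--Ascoli theorem, $\alpha$ has no other orbits of action less than $\ell$. Together with Lemma \ref{long}, this proves the statements about generators.

Keep the same $J$ on $\xi$. By Proposition \ref{count}, the relevant compactified moduli spaces for $\alpha_\eps$ consist of finitely many unbroken regular cylinders. Only nondegenerate orbits occur below action $\ell$, so the compactness theorem \cite{BEHWZ} and the implicit function theorem show that the same holds for $\alpha$ near $\alpha_\eps$, with the same signs and multiplicities. By Theorem \ref{found}(1) these cylinders give the differential.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
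Let $\beta$ be a nondegenerate contact form. Fix $i$ and an integer $N\geq\max(n,i+2)$. By \eqref{answer} we must show that $HC_i(\beta)\cong H_i(E)$.

If $c_1(\xi)=0$, take $\alpha$ from Proposition \ref{complex} with $L=\infty$, and apply Lemma \ref{compare} to $\fA(\alpha)\to\fA(\beta)$. This finishes the proof in that case.

If $c_1(\xi)$ vanishes only on $\pi_2(M)$, we must let $L$ grow. Starting from a small $\eps_1$, choose $\eps_\nu\searrow0$ in steps so small that $\alpha_{\eps_\nu}<2\alpha_{\eps_{\nu+1}}$. Choose $4N<L_1<L_2<\cdots$ tending to infinity so slowly that Proposition \ref{complex} applies to each pair $(\eps_\nu,L_\nu)$. Let $\alpha_\nu$ be a form given by that proposition. By taking it close enough to $\alpha_{\eps_\nu}$, we ensure that $\frac12\alpha_\nu<\alpha_{\nu+1}<2\alpha_\nu$ and that $\alpha_\nu/L_\nu$ decreases to zero.

Let $\fB_\nu\subset\fA(\alpha_\nu)$ be the dg subalgebra generated by the orbits of action less than $\ell$. A monomial of degree at most $N$ in orbits of action less than $L_\nu$ has at most $N$ factors, each of action less than $\ell<1$. Hence
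\[
CH_j^{<L}(\alpha_\nu)=H_j(\fB_\nu)\qquad\text{for } j<N\text{ and }N\leq L\leq L_\nu .
\]
Theorem \ref{found}(3) gives maps
\[
CH_j^{<N}(\alpha_\nu)\to CH_j^{<2N}(\alpha_{\nu+1})\to CH_j^{<4N}(\alpha_\nu),
\]
and likewise with $\nu$ and $\nu+1$ exchanged. For $j<N$ both composites are the identity, so $H_j(\fB_\nu)\to H_j(\fB_{\nu+1})$ is an isomorphism. The pairs $(\alpha_\nu,L_\nu)$ are cofinal, so the direct limit of these groups is $CH_j(M,\xi)$. It follows that the map $\fB_1\subset\fA(\alpha_1)\to\fA(\beta)$ is an isomorphism on homology in all degrees less than $N$.

Extend this map to a quasi-isomorphism $\fB\to\fA(\beta)$ in the usual way. For $j=N,N+1,\dots$ in turn, adjoin closed generators of degree $j$ to make the map onto in $H_j$, and then generators of degree $j+1$ to kill its kernel in $H_j$. All generators have positive degree, so lower homology is unaffected. The algebra $\fB$ is Sullivan, and the linear part of its differential agrees with that of $E$ in degrees less than $N$. Since $i\leq N-2$, Lemma \ref{compare} gives $HC_i(\beta)\cong H_i(E)$.
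\end{proof}

\end{document}
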